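\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ht}{\mathcal{H}_2}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Critical points in $\Ht$ model reduction]{Finiteness and enumeration of critical points in $\Ht$-optimal model reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\Ht$-optimal model reduction problem for a real scalar rational transfer function always has finitely many critical points, as conjectured by Lagauw, Kayser, and De Moor. We also show that the number of complex solutions of the critical equations, counted with multiplicity, depends only on the orders of the poles, and we compute it by a wall-crossing argument.
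\end{abstract}

\maketitle

\section{Introduction}

A stable linear system with one input and one output is described by its transfer function $H$, a real rational function that vanishes at infinity and has all of its poles in the open left half-plane. The $\Ht$-optimal model reduction problem asks for a function $G$ of the same kind, and of prescribed degree $n$, that minimizes
\[
\|H-G\|^2=\frac{1}{2\pi}\int_{-\infty}^{\infty}|H(\mathrm{i}\omega)-G(\mathrm{i}\omega)|^2\,d\omega .
\]
The first-order conditions for this problem go back to Walsh \cite{Walsh} and Meier--Luenberger \cite{ML}: the approximant must interpolate $H$ to second order at the mirror images of its own poles. These conditions underlie the standard numerical methods, such as the iterative rational Krylov algorithm \cite{GAB}.

The problem is not convex. To certify a global optimum one may solve the first-order conditions algebraically and compare all of the solutions, which requires that there be only finitely many. Suppose that $H$ has degree $N$ and that its poles are \emph{simple}. For $n=N-1$, Hanzon, Maciejowski, and Chou \cite{HMC} showed that there are at most $2^N-1$ critical points, and finiteness for general $n$ was obtained in \cite{HPB}. Recently, Lagauw, Kayser, and De Moor \cite{LKD} gave a new proof of the latter result and counted the complex solutions by the Thom--Porteous formula.

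The subject of this paper is the case of repeated poles. It includes, for example, cascades of identical stages and, in discrete time, all finite impulse response models of order at least two.

\subsection{Statement of results}

Let $\M_n$ denote the manifold of real, stable, strictly proper rational functions of degree exactly $n$. The following was conjectured in \cite{LKD}.

\begin{conjecture}[See \cite{LKD}]
\label{conj:main}
For every $H$ of degree $N\geq n$, the function $G\mapsto\|H-G\|^2$ has finitely many critical points on $\M_n$.
\end{conjecture}

Lagauw, Kayser, and De Moor verified the conjecture under an additional hypothesis, the finiteness of what they call the bad locus. We prove it in general, for the complex solutions of the critical equations as well as the real ones, and we determine their number.

Define polynomials $f_m(x)$ by
\begin{equation}
\label{eq:f}
f_0=1,\qquad f_1=1+2x,\qquad f_m=(1+x)f_{m-1}+x^2f_{m-2}.
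\end{equation}
For a tuple $\vec m=(m_1,\dots,m_\ell)$ of positive integers, set
\begin{equation}
\label{eq:c}
c_n(\vec m):=[x^n]\,\frac{f_{m_1}(x)\cdots f_{m_\ell}(x)}{1+x},
\end{equation}
where $[x^n]$ denotes the coefficient of $x^n$ in a power series.

\begin{theorem}[See Theorem~\ref{thm:main}]
\label{thm:1}
Conjecture~\ref{conj:main} holds. More precisely, let $H$ have poles of orders $m_1,\dots,m_\ell$, and let $n<N=m_1+\dots+m_\ell$. Then there are at most $c_n(\vec m)$ critical points on $\M_n$. The homogenized critical equations have exactly $c_n(\vec m)$ complex solutions counted with multiplicity, and these are distinct when the numerator of $H$ is general.
\end{theorem}

\begin{remark}
For $n=N-1$, the count is $2^N-1$ when the poles are simple. When $H$ has a single pole of order $N$, it is $F_{N+2}-1$, where $F_1=F_2=1,\ F_3=2,\dots$ are the Fibonacci numbers; see Corollary~\ref{cor:extremes}.
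\end{remark}

\begin{remark}
The restriction to real scalar systems cannot be dropped. If complex approximants are allowed, with the Hermitian norm, then the discrete-time system $z^{-2}$ has a circle of best approximants of degree one. For a matrix-valued system $H\cdot I_2$, conjugation by rotations produces a circle of best approximants of degree one in the same way.
\end{remark}

Repeated poles are difficult because the natural compactification of the critical equations acquires solutions at infinity, often in families of positive dimension. We show that none of these is a limit of finite solutions. The reason is that finite solutions satisfy a second divisibility condition, obtained from a Wronskian as in the polynomial $abc$ theorem of Stothers and Mason \cite{Stothers, Mason}. Together with the mirror symmetry of the interpolation points, this condition leads to a contradiction at infinity.

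To count the solutions, we let the polar parts of $H$ have widely different sizes and work over a valued field, as in polyhedral methods for polynomial systems \cite{HS}. The solutions then break into clusters around all but one of the poles. Each cluster is a three-point cover of $\P^1$, and these can be enumerated. The contribution of the remaining pole is at first unknown. It is determined by the fact that the total count does not change when the sizes of two polar parts cross.

\subsection{Plan of the paper}

Section~\ref{sec:defs} recalls the critical equations and defines the scheme of their solutions. In Section~\ref{sec:statements}, we state the main theorem precisely and reduce it to a properness statement and a degeneration formula. Properness, which already implies Conjecture~\ref{conj:main}, is proved in Section~\ref{sec:proper}. We classify and count the clusters in Section~\ref{sec:clusters}, and we prove the degeneration formula in Section~\ref{sec:proof}.

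\section{Definitions and setup}
\label{sec:defs}

Let $V_r$ be the space of complex polynomials in $s$ of degree at most $r$, with $V_{-1}=0$. We regard its elements as binary forms of degree $r$. Thus a nonzero $p\in V_r$ has $\ord_\infty p=r-\deg p$, and its orders of vanishing on $\P^1$ add up to $r$. We write $p^*(s):=p(-s)$.

\subsection{The critical equations}

Write $H=e/d$ in lowest terms, with $e\in V_{N-1}$ and
\[
d=\prod_{i=1}^{\ell}(s-\lambda_i)^{m_i},
\]
where the $\lambda_i$ are distinct. An element of $\M_n$ is a fraction $b/a$ in lowest terms, where $a$ is real, monic, and stable of degree $n$, and $b\in V_{n-1}$ is real. We recall the classical optimality condition.

\begin{lemma}[Walsh \cite{Walsh}, Meier--Luenberger \cite{ML}]
\label{lem:walsh}
The point $b/a\in\M_n$ is critical if and only if $(a^*)^2$ divides $ea-bd$.
\end{lemma}

\begin{proof}
Since $a$ and $b$ are coprime, the tangent space to $\M_n$ consists of all $p/a^2$ with $p\in V_{2n-1}$ real. Let $E=(ea-bd)/(ad)$ be the error. The inner product of $E$ with $p/a^2$ is, up to sign, the sum of the residues of $Ep^*/(a^*)^2$ at the roots of $a^*$. The residue pairing on $\C[s]/((a^*)^2)$ is nondegenerate, and $ad$ is coprime to $a^*$. Hence all of these inner products vanish if and only if $(a^*)^2$ divides $ea-bd$.
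\end{proof}

If $n\geq N$, then $\deg(ea-bd)<2n$, so a critical point must equal $H$. We therefore assume from now on that $0\leq n<N$. The case $n=0$ is included to simplify generating functions.

\subsection{The critical scheme}

We now allow complex coefficients. We call a monic polynomial $d$ \emph{admissible} if it is coprime to $d^*$, that is, if the $2\ell$ numbers $\pm\lambda_i$ are distinct. Every stable polynomial is admissible. Fix an admissible $d$ of degree $N$, and set
\[
U_d:=\{e\in V_{N-1}\mid \gcd(e,d)=1\}\cong(\C[s]/(d))^{\times}.
\]
Let
\[
X_n:=\{[a:b]\in\P(V_n\oplus V_{n-1})\mid a\neq0\}\subset\P^{2n}.
\]
The spaces $V_{N+n-1}/(a^*)^2V_{N-n-1}$ form a vector bundle $\mathcal{Q}$ of rank $2n$ on $X_n$, and $ea-bd$ defines a section of $\mathcal{Q}\otimes\O_{X_n}(1)$.

\begin{definition}
For $e\in U_d$, the \emph{critical scheme} $Z_n(e,d)\subset X_n$ is the zero scheme of this section. We denote by $\cZ_n\subset U_d\times X_n$ the zero scheme obtained by letting $e$ vary.
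\end{definition}

Concretely, $[a:b]$ lies in $Z_n(e,d)$ when
\begin{equation}
\label{eq:crit}
ea-bd=(a^*)^2g\qquad\text{for some }g\in V_{N-n-1}.
\end{equation}
By Lemma~\ref{lem:walsh}, the critical points on $\M_n$ form a subset of $Z_n(e,d)$. Note that in \eqref{eq:crit} we always have
\begin{equation}
\label{eq:gnonzero}
g\neq0,
\end{equation}
since otherwise $d$ would divide the nonzero polynomial $a$, whose degree is less than $N$.

We call $[a:b]$ \emph{nondegenerate} if $a$ has $n$ distinct roots in $\C$ and is coprime to each of $b$, $a^*$, $d$, and $d^*$.

\begin{remark}
\label{rem:discrete}
In discrete time, the poles lie in the open unit disc and the norm is computed on the unit circle. The residue computation above again gives \eqref{eq:crit}, now with $a^*(z)=z^na(1/z)$. The substitution $s=(z-1)/(z+1)$, applied to binary forms, converts this into the continuous-time equation with an admissible denominator and the same pole orders. All of our results therefore hold in discrete time as well.
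\end{remark}

\section{Statement of results}
\label{sec:statements}

\subsection{The main theorem}

The precise form of Theorem~\ref{thm:1} is the following.

\begin{theorem}
\label{thm:main}
Let $d$ be admissible of degree $N$, with root multiplicities $\vec m$, and let $0\leq n<N$. For every $e\in U_d$, the scheme $Z_n(e,d)$ is finite of length $c_n(\vec m)$. For $e$ in a nonempty Zariski-open subset of $U_d$, it is reduced and all of its points are nondegenerate.
\end{theorem}

The recursion \eqref{eq:f} is equivalent to
\begin{equation}
\label{eq:fgen}
\sum_{m\geq0}f_my^m=\frac{1+xy}{1-y-xy-x^2y^2}.
\end{equation}
Setting $A_m:=(f_m-x^m)/(1+x)$, we find
\begin{equation}
\label{eq:Agen}
\sum_{m\geq0}A_my^m=\frac{y}{(1-xy)(1-y-xy-x^2y^2)},
\end{equation}
so $A_m$ is a polynomial with nonnegative coefficients. We also have the telescoping identity
\begin{equation}
\label{eq:telescope}
\sum_{i=1}^{\ell}x^{m_1+\dots+m_{i-1}}A_{m_i}\prod_{h>i}f_{m_h}=\frac{f_{m_1}\cdots f_{m_\ell}-x^N}{1+x}.
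\end{equation}

\begin{corollary}
\label{cor:extremes}
For any $H$ of degree $N>n$, the number of critical points on $\M_n$ is at most
\[
c_n(1,\dots,1)=[x^n]\,\frac{(1+2x)^N}{1+x}.
\]
If $H$ has a single pole, it is at most
\[
c_n(N)=[x^n]\,\frac{1}{(1-x)(1-x-x^2)^{N-n}},
\]
and in particular $c_{N-1}(N)=F_{N+2}-1$.
\end{corollary}

\begin{proof}
All inequalities here are coefficientwise. For $m\geq2$ we have $xf_{m-2}\leq f_{m-1}$, so $f_m\leq(1+2x)f_{m-1}$ and hence $f_m\leq(1+2x)^m$. Similarly, \eqref{eq:Agen} gives
\[
A_m=(1+x)A_{m-1}+x^2A_{m-2}+x^{m-1}\leq(1+2x)A_{m-1}+x^{m-1},
\]
so $A_m\leq((1+2x)^m-x^m)/(1+x)$. Inserting these bounds into the left side of \eqref{eq:telescope} gives a sum that telescopes to $((1+2x)^N-x^N)/(1+x)$. This proves the first claim. The second follows by extracting the coefficient of $(xy)^ny^{N-n}$ from \eqref{eq:Agen}. For $n=N-1$ it equals $F_1+\dots+F_N=F_{N+2}-1$.
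\end{proof}

\begin{remark}
As an example, take $H=z^{-3}$ in discrete time, $n=2$, and $a=z^2+pz+q$. Equation \eqref{eq:crit} says that the coefficients of $z$ and $z^2$ in $a/(a^*)^2$ vanish:
\[
p(1-2q)=0,\qquad 1-2p^2+3p^2q-2q^2=0.
\]
The solutions are $(p,q)=(0,\pm1/\sqrt2)$ and $(\pm1,1/2)$. All four are real and stable, so the bound $F_5-1=4$ is attained. For three simple poles, the count would be $7$.
\end{remark}

\subsection{Properness}

The first ingredient in the proof of Theorem~\ref{thm:main} is the following.

\begin{theorem}
\label{thm:proper}
The projection $\cZ_n\to U_d$ is finite and flat.
\end{theorem}

In particular, the length of $Z_n(e,d)$ is independent of $e$. To compute it, we introduce the rational map
\[
\Phi_{n,d}\colon\P(V_n)\times\P(V_{N-n-1})\dashrightarrow U_d/\C^{\times},\qquad([a],[g])\mapsto\big[(a^*)^2g/a \bmod d\big].
\]
It is defined on the dense open set where $aa^*g$ is coprime to $d$, and its source and target both have dimension $N-1$. We use the convention that its degree is zero if it is not dominant.

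\begin{lemma}
\label{lem:degree}
For general $e\in U_d$, the scheme $Z_n(e,d)$ consists of $\deg\Phi_{n,d}$ reduced, nondegenerate points.
\end{lemma}

\begin{proof}
In \eqref{eq:crit}, each of $b$ and $g$ determines the other. Thus $\cZ_n$ is the scheme of triples $(e,a,g)$ with $a\neq0$, $g\neq0$, and
\begin{equation}
\label{eq:cong}
ea\equiv(a^*)^2g\pmod d,
\end{equation}
modulo $(a,g)\sim(ca,c^{-1}g)$ for $c\in\C^\times$. The classes of pairs $(a,g)$ form a variety of dimension $N$.

Stratify this variety by the orders $j_i,k_i,l_i$ of $a,a^*,g$ at $\lambda_i$. Since the points $\pm\lambda_i$ are distinct, a nonempty stratum has codimension $\sum(j_i+k_i+l_i)$. Over a point of the stratum, the solutions $e$ of \eqref{eq:cong} form a set of dimension at most $\sum j_i$. If some $j_i$ is positive, then \eqref{eq:cong} forces $k_i+l_i>0$. The locus in $\cZ_n$ where $a$ and $d$ have a common root therefore has dimension less than $N$, and it misses the general fiber.

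Away from this locus, \eqref{eq:cong} shows that $aa^*g$ is coprime to $d$, and the fiber over $e$ is identified with $\Phi_{n,d}^{-1}([e])$. For general $e$, this fiber is reduced and avoids any given proper closed subset of the source. We may thus assume that $a$ has $n$ distinct roots in $\C$ and is coprime to $a^*g\,d\,d^*$. By \eqref{eq:crit}, it is then coprime to $b$.
\end{proof}

\subsection{The degeneration formula}

Define
\[
C_d(x):=\sum_{n=0}^{N-1}\deg(\Phi_{n,d})\,x^n .
\]
If $d$ is linear, then the source and target of $\Phi_{0,d}$ are points, so $C_d=1$. The second ingredient expresses $C_d$ in terms of single poles.

\begin{theorem}
\label{thm:degeneration}
For any admissible $d$ and any ordering $\lambda_1,\dots,\lambda_\ell$ of its distinct roots,
\[
C_d(x)=\sum_{i=1}^{\ell}x^{m_1+\dots+m_{i-1}}\;C_{(s-\lambda_i)^{m_i}}(x)\prod_{h>i}f_{m_h}(x).
\]
\end{theorem}

The left side does not depend on the ordering, and this is enough to determine the single-pole terms.

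\begin{lemma}
\label{lem:reduction}
Theorems~\ref{thm:proper} and \ref{thm:degeneration} imply Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Let $\lambda\neq0$, and write $A=C_{(s-\lambda)^m}$. Choose $\lambda'\notin\{0,\pm\lambda\}$, and apply Theorem~\ref{thm:degeneration} to $(s-\lambda)^m(s-\lambda')$ with both orderings of the roots. This gives
\[
(1+2x)A+x^m=f_m+xA,
\]
so $A=A_m$. By Theorem~\ref{thm:degeneration} and \eqref{eq:telescope}, it follows that $\deg\Phi_{n,d}=c_n(\vec m)$ for every admissible $d$ and every $n<N$. Lemma~\ref{lem:degree} now gives the statement for general $e$, and Theorem~\ref{thm:proper} gives the length for all $e$.
\end{proof}

\section{Properness of the critical scheme}
\label{sec:proper}

In this section we prove Theorem~\ref{thm:proper}. Since $\cZ_0=U_d$, we assume that $n\geq1$.

\subsection{The Wronskian condition}

Let $d_0=\prod_i(s-\lambda_i)$, and let $\delta$ be the polynomial $d'd_0/d$. Define
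\[
\Omega(e,a,b):=ea\,(b'd_0+b\delta)-(ea)'\,bd_0=\frac{d_0}{d}\Big(ea\,(bd)'-(ea)'\,bd\Big).
\]
This is a polynomial in $s$ that depends linearly on each of $e$, $a$, and $b$. If \eqref{eq:crit} holds, then substituting $ea=bd+(a^*)^2g$ gives
\[
\Omega(e,a,b)=(a^*)^2g\,(b'd_0+b\delta)-\big((a^*)^2g\big)'\,bd_0 .
\]
Therefore
\begin{equation}
\label{eq:wronskian}
a^*\text{ divides }\Omega(e,a,b)\quad\text{at every point of }\cZ_n .
\end{equation}

The next lemma says that \eqref{eq:wronskian} is incompatible with the critical equation at infinity.

\begin{lemma}
\label{lem:key}
Let $e\in U_d$. There are no nonzero $a\in V_n$ and $\beta\in V_{n-1}$ such that
\[
\beta d\in(a^*)^2V_{N-n-1}\qquad\text{and}\qquad a^*\text{ divides }\Omega(e,a,\beta).
\]
\end{lemma}

\begin{proof}
Suppose that such $a$ and $\beta$ exist. For $p\in\P^1$, put $k_p=\ord_pa^*$ and $i_p=\ord_p\beta$. Then
\[
\sum_pk_p=n,\qquad\sum_pi_p=n-1,\qquad\ord_pa=k_{-p}.
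\]
If $p$ is not a root of $d$ (this includes $p=\infty$), then the first hypothesis gives
\begin{equation}
\label{eq:away}
i_p\geq2k_p .
\end{equation}

Let $\lambda$ be a root of $d$ of multiplicity $m$. We claim that
\begin{equation}
\label{eq:atpole}
k_\lambda\leq i_\lambda+k_{-\lambda}.
\end{equation}
Since $e(\lambda)\neq0$, the rational function $\rho=\beta d/(ea)$ has order $i_\lambda+m-k_{-\lambda}$ at $\lambda$. Moreover,
\[
\Omega(e,a,\beta)=d_0\,ea\beta\cdot\rho'/\rho .
\]
If the order of $\rho$ is nonzero, then $\rho'/\rho$ has a simple pole at $\lambda$, so $\ord_\lambda\Omega=i_\lambda+k_{-\lambda}$. The second hypothesis then gives \eqref{eq:atpole}. If the order of $\rho$ is zero, then the first hypothesis gives $2k_\lambda\leq i_\lambda+m=k_{-\lambda}$, and \eqref{eq:atpole} holds again.

By admissibility, $-\lambda$ is not a root of $d$. Combining \eqref{eq:atpole} with \eqref{eq:away} at $-\lambda$, we obtain
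\[
i_\lambda+i_{-\lambda}\geq(k_\lambda-k_{-\lambda})+2k_{-\lambda}=k_\lambda+k_{-\lambda}.
\]
The pairs $\{\lambda_i,-\lambda_i\}$ are disjoint, and $i_p\geq k_p$ at every other point by \eqref{eq:away}. Summing over $\P^1$ gives $n-1\geq n$, a contradiction.
\end{proof}

\subsection{Finiteness and flatness}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
We first show that $\cZ_n$ is closed in $U_d\times\P^{2n}$. It is closed in $U_d\times X_n$, and its Zariski and Euclidean closures agree. If it were not closed, there would be a sequence of solutions $(e_\nu,a_\nu,b_\nu,g_\nu)$ of \eqref{eq:crit} with
\[
e_\nu\to e\in U_d,\qquad a_\nu\to a\neq0,\qquad\|b_\nu\|\to\infty,\qquad b_\nu/\|b_\nu\|\to\beta\neq0,
\]
where $\|\cdot\|$ is any norm on $V_{n-1}$.

We use the following observation. If $u_\nu\to u\neq0$ are polynomials of bounded degree, $q_\nu\in V_r$, and $u_\nu q_\nu$ converges, then the limit lies in $uV_r$. Indeed, multiplication by $u$ is injective on $V_r$, so the $q_\nu$ are bounded.

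Dividing \eqref{eq:crit} by $\|b_\nu\|$ and passing to the limit, we get $\beta d\in(a^*)^2V_{N-n-1}$. Dividing $\Omega(e_\nu,a_\nu,b_\nu)$ by $\|b_\nu\|$ and using \eqref{eq:wronskian}, we get that $a^*$ divides $\Omega(e,a,\beta)$. This contradicts Lemma~\ref{lem:key}. Hence $\cZ_n\to U_d$ is proper.

Next, suppose that a fiber contains a reduced irreducible complete curve $\Gamma\subset\P^{2n}$. The coefficients of $g=(ea-bd)/(a^*)^2$ are regular functions on the punctured cone over $\Gamma$, homogeneous of degree $-1$. They are therefore sections of $\O_\Gamma(-1)$, so they vanish. This contradicts \eqref{eq:gnonzero}. Thus the fibers are finite, and $\cZ_n\to U_d$ is a finite morphism.

Finally, $\cZ_n$ is locally cut out by $2n$ equations in a smooth variety of dimension $N+2n$, and it has dimension at most $N$. It is thus a local complete intersection of pure dimension $N$, and in particular it is Cohen--Macaulay. A finite morphism from such a scheme to a smooth variety of the same dimension is flat.
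\end{proof}

Together with Lemma~\ref{lem:walsh}, this proves Conjecture~\ref{conj:main}.

\section{Clusters at a pole}
\label{sec:clusters}

Let $K$ be an algebraically closed field with a non-archimedean absolute value, valuation ring $\O$, and residue field $\Bbbk$ of characteristic zero. Nonzero integers then have absolute value one. We denote reduction to $\Bbbk$ by a bar.

\subsection{The shape of a cluster}

Fix $m\geq1$. Let $z_1,\dots,z_r\in K$ satisfy $0<|z_i|<1$, let $w_1,\dots,w_r$ be nonzero integers, and put
\[
\psi(z)=\prod_{i=1}^r(z-z_i)^{w_i},\qquad W=\sum_{i=1}^rw_i .
\]
We call this data an \emph{$m$-cluster} if, in $K[[z]]$,
\begin{equation}
\label{eq:cluster}
\psi'/\psi\equiv h\pmod{z^{m-1}}\qquad\text{for some }h\in\O[z].
\end{equation}

\begin{lemma}
\label{lem:shape}
Consider an $m$-cluster with $r$ points.
\begin{enumerate}
\item If $r<m$, then $|\psi(0)|=1$.
\item If $r=m$ and $|\psi(0)|\neq1$, then $W\neq0$, all of the $|z_i|$ are equal, and the reductions of the $z_i/z_1$ are distinct.
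\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\prod(z-z_i)$ and $P=Q\psi'/\psi$. Both lie in $\O[z]$, and for $r\geq1$ we have
\[
\bar Q=z^r,\qquad\bar P=Wz^{r-1},\qquad P\equiv Qh\pmod{z^{m-1}}.
\]
If $r<m$, comparing coefficients of $z^{r-1}$ in the reduction shows that $W=0$.

Now let $\rho\in K$ with $0<|\rho|\leq1$, and substitute $z=\rho\zeta$. A point with $|z_i|\geq|\rho|$ contributes an element of $\O[[\zeta]]$ to the logarithmic derivative in $\zeta$. Hence the points $z_i/\rho$ with $|z_i|<|\rho|$ again form an $m$-cluster. We conclude that
\begin{equation}
\label{eq:discs}
\sum_{|z_i|<|\rho|}w_i=0\quad\text{whenever this sum has fewer than $m$ terms.}
\end{equation}
If $r<m$, or if $r=m$ and $W=0$, it follows that the weights on each circle $|z|=\text{constant}$ add up to zero, so $|\psi(0)|=1$. This proves (1) and the first assertion of (2).

Assume that $r=m$ and $W\neq0$. Write $P-Qh=z^{m-1}U$ with $U\in\O[z]$. Then $\bar U(0)=W$, so $U(0)$ is a unit. Let $\rho$ be a point $z_i$ of smallest absolute value, and set
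\[
I=\{i\mid|z_i|=|\rho|\},\qquad Q_I(\zeta)=\prod_{i\in I}(\zeta-z_i/\rho).
\]
In the coordinate $\zeta=z/\rho$,
\begin{equation}
\label{eq:rescaled}
\Big(\frac{\psi'}{\psi}-h\Big)dz=c\,\frac{\zeta^{m-1}U_1(\zeta)}{Q_I(\zeta)}\,d\zeta,
\end{equation}
where
\[
c=U(0)\prod_{i\notin I}\Big(-\frac{\rho}{z_i}\Big),\qquad U_1(\zeta)=\frac{U(\rho\zeta)}{U(0)\prod_{i\notin I}(1-\rho\zeta/z_i)}.
\]
The function $U_1$ has no poles in the closed unit disc, and it reduces to $1$.

Suppose that $|I|<m$, so that $0<|c|<1$. Let $\xi$ be a root of $\bar Q_I$, and let $S_\xi$ be the sum of the residues of $\zeta^{m-1}U_1/Q_I$ at the poles reducing to $\xi$. Factor $Q_I=Q_\xi\widetilde Q$, where $Q_\xi$ is monic and collects those poles. Then $S_\xi$ is the coefficient of $\zeta^{\deg Q_\xi-1}$ in the remainder of $\zeta^{m-1}U_1/\widetilde Q$ in $\O[\zeta]/(Q_\xi)$. Hence $S_\xi$ lies in $\O$ and reduces to the residue of $\zeta^{m-1}/\bar Q_I$ at $\xi$. On the other hand, \eqref{eq:rescaled} shows that $cS_\xi$ is a sum of weights. It is thus an integer of absolute value less than one in $K$, so $S_\xi=0$.

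It follows that $\zeta^{m-1}/\bar Q_I=F'$ for some $F\in\Bbbk(\zeta)$. Since $\bar Q_I(0)\neq0$, we may arrange that $F$ has a zero of order $m$ at the origin. But $F$ has a pole of order $m-|I|$ at infinity, and its finite poles have total order at most $|I|-1$. So $F$ has degree less than $m$, a contradiction.

Thus $|I|=m$. Writing $\xi_i\in\Bbbk^\times$ for the reduction of $z_i/\rho$, equation \eqref{eq:rescaled} reduces to
\begin{equation}
\label{eq:onezero}
\sum_{i=1}^m\frac{w_i}{\zeta-\xi_i}=\frac{W\zeta^{m-1}}{\prod_{i=1}^m(\zeta-\xi_i)}.
\end{equation}
The left side has only simple poles, so the $\xi_i$ are distinct.
\end{proof}

\subsection{Local contributions}

We need only the weights $2$, $1$, and $-1$. A \emph{type} of size $m$ is a triple $(k,l,j)$ of nonnegative integers with
\[
k+l+j=m,\qquad W:=2k+l-j\neq0.
\]
It records $k$ points of weight $2$, $l$ points of weight $1$, and $j$ points of weight $-1$. Given a type and $\gamma\in\Bbbk^\times$, consider the equations
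\begin{equation}
\label{eq:model}
\prod_{i=1}^m(-\xi_i)^{w_i}=\gamma,\qquad\sum_{i=1}^mw_i\xi_i^{-q}=0\quad(1\leq q\leq m-1)
\end{equation}
for distinct $\xi_1,\dots,\xi_m\in\Bbbk^\times$. After scaling rows and columns, their Jacobian matrix is the Vandermonde matrix $(\xi_i^{-q})_{0\leq q<m}$, so it is invertible. Let $T(k,l,j)$ be the number of solutions, up to permuting points of equal weight. Since $W\neq0$, rescaling the $\xi_i$ shows that it is independent of $\gamma$, and hence also of $\Bbbk$.

Solutions of \eqref{eq:model} give differentials \eqref{eq:onezero} with one zero and prescribed residues. Such differentials have been studied for general residues by Gendron and Tahar \cite{GT}. For our weights there is a short direct count.

\begin{lemma}
\label{lem:count}
Summing over types of size $m\geq1$, we have
\[
\sum_{W<0}T(k,l,j)\,x^{k+j}=x^m,\qquad\sum_{W>0}T(k,l,j)\,x^{k+j}=f_m(x).
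\]
\end{lemma}

\begin{proof}
We may take $\Bbbk=\C$ and $\gamma=1$. Then $T(k,l,j)$ counts the functions $\psi=\prod(\zeta-\xi_i)^{w_i}$ of the given type such that $\psi=1+O(\zeta^m)$. For such a function, $\psi'/\psi$ is given by \eqref{eq:onezero}. Thus $\psi$ is branched only over $0$, $1$, and $\infty$. Over $1$, it has ramification index $m$ at $\zeta=0$ and is unramified elsewhere.

If $W<0$, then $\psi$ has degree $j$, so $m\leq j$. This forces $(k,l,j)=(0,0,m)$ and $\psi=1/(\zeta^m+1)$, which proves the first formula.

Let $W>0$. Then $\psi$ has degree $D=2k+l$, with ramification profiles
\[
(2^k,1^l),\qquad(m,1^{D-m}),\qquad(W,1^j)
\]
over $0$, $1$, and $\infty$. We mark the points $\zeta=0$ and $\zeta=\infty$, of indices $m$ and $W$. Conversely, any connected marked cover with these profiles has genus zero by Riemann--Hurwitz. It has exactly $W$ coordinates $\zeta$ that place the marked points at $0$ and $\infty$ and make $\psi\sim\zeta^W$ at infinity. The automorphisms of the marked cover permute these coordinates freely. Hence
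\[
T(k,l,j)=W\sum_{\text{marked covers}}\frac{1}{|\mathrm{Aut}|}.
\]

By the Riemann existence theorem (see \cite[Chapter 1]{LZ}), a marked cover is the same as a transitive pair of permutations $(\sigma,\tau)$ of a set of $D$ elements, up to isomorphism, such that:
\begin{itemize}
\item $\sigma$ has a marked cycle $S$ of length $m$ and fixes everything else;
\item $\tau$ is a product of $k$ disjoint transpositions;
\item $\sigma\tau$ has a marked cycle of length $W$ and $j$ unmarked fixed points.
\end{itemize}
By transitivity, $\tau$ pairs each of the $D-m=k-j$ elements outside $S$ with an element of $S$. Thus $j\leq k$, and the other $j$ transpositions lie within $S$. In particular, $m\geq2$ if $j>0$.

An unmarked fixed point $p$ of $\sigma\tau$ lies in $S$ and satisfies $\tau p=\sigma^{-1}p$, so it gives a transposition of two consecutive elements of $S$. Different fixed points give different transpositions unless $m=2$, in which case $j\leq1$. All $j$ transpositions within $S$ are therefore of this form. We obtain a tiling of the oriented cycle $S$ by three kinds of tiles:
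\begin{itemize}
\item $l$ single elements fixed by $\tau$;
\item $k-j$ single elements paired with elements outside $S$;
\item $j$ dominoes $(\sigma^{-1}p,p)$.
\end{itemize}
Every such tiling arises. Indeed, starting from $\sigma$, each tile of the second kind inserts one element into the long cycle, and each domino splits off one fixed point, leaving a single cycle of length $D-j=W$. The automorphisms of the marked cover are the rotations that preserve the tiling.

There are $k+l$ tiles, so the weighted number of cyclic tilings is $1/(k+l)$ times the number of linear words in these tiles. Give the three kinds of tiles the values $1$, $2$, and $1$, respectively. The values add up to $W$, so their average is $W/(k+l)$. Therefore $T(k,l,j)$ is the sum, over all linear words, of the value of the first tile.

The three kinds of tiles contribute $y$, $xy$, and $x^2y^2$ to the monomial $x^{k+j}y^m$. Hence
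\[
\sum_{m\geq1}y^m\sum_{W>0}T(k,l,j)\,x^{k+j}=\frac{y+2xy+x^2y^2}{1-y-xy-x^2y^2}.
\]
Adding $1$ gives the right side of \eqref{eq:fgen}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

By Lemma~\ref{lem:reduction}, it remains only to prove the degeneration formula. We use two standard facts about valued fields (see \cite[Chapters III and VI]{Bourbaki}).
\begin{itemize}
\item \emph{Abhyankar's inequality}: if $L$ is a finitely generated extension of $\C$ with a valuation that is trivial on $\C$, then the transcendence degree of the residue field plus the rational rank of the value group is at most the transcendence degree of $L$.
\item \emph{Hensel's lemma}: given a square system of polynomial equations over the valuation ring of a complete non-archimedean field, every solution of the reduced system with invertible Jacobian lifts uniquely. The same holds for rational equations whose denominators do not vanish at the reduced solution.
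\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:degeneration}]
Let $\eta_{i,q}$, for $1\leq i\leq\ell$ and $1\leq q<m_i$, be indeterminates, and let $\Bbbk$ be an algebraic closure of the field that they generate over $\C$. Let $K=\Bbbk((t^{\R}))$ be the field of Hahn series, with $|t|<1$. It is algebraically closed and complete, with residue field $\Bbbk$. Choose real numbers $\alpha_1<\dots<\alpha_\ell$ that are linearly independent over $\Q$, and define $e\in(K[s]/(d))^\times$ by
\[
e\equiv t^{\alpha_i}\Big(1+\sum_{q=1}^{m_i-1}\eta_{i,q}(s-\lambda_i)^q\Big)\pmod{(s-\lambda_i)^{m_i}}.
\]
The coordinates of $e$ are algebraically independent over $\C$. Hence $\deg\Phi_{n,d}$ is the number of $K$-points of $\Phi_{n,d}^{-1}([e])$, and each of them lies over the generic point of the source. In particular, $a$ and $g$ have full degree and distinct roots.

We refer to the $n$ roots of $a$ and the $N-n-1$ roots of $g$ as \emph{particles}. To a particle $\pi$ we associate the factor
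\[
R_\pi(s)=\frac{(s+\pi)^2}{s-\pi}\quad\text{if $\pi$ is a root of $a$},\qquad R_\pi(s)=s-\pi\quad\text{if $\pi$ is a root of $g$}.
\]
If $|\pi|>1$, we divide this factor by $\pi$. With $R=\prod_\pi R_\pi$, the equation to be solved is
\begin{equation}
\label{eq:particles}
R\equiv\kappa e\pmod d\qquad\text{for some }\kappa\in K^\times .
\end{equation}

Say that $\pi$ is \emph{attached} to $\lambda_h$ if $R_\pi$ has a zero or pole at $\lambda_h+z_\pi$ with $|z_\pi|<1$, and let $w_\pi\in\{2,1,-1\}$ be the order of $R_\pi$ there. Since the $\pm\lambda_h$ are distinct complex numbers, a particle is attached to at most one root of $d$, and in only one way. Note that a cluster of type $(k,l,j)$ accounts for $k+j$ roots of $a$.

\medskip
\noindent\emph{Step 1: the distribution of the particles.}
If $\pi$ is not attached to $\lambda_h$, then $R_\pi(\lambda_h+z)$ is a unit of $\O[[z]]$. Taking the value and the logarithmic derivative of \eqref{eq:particles} at $\lambda_h$, we see that the particles attached to $\lambda_h$ form an $m_h$-cluster, whose function $\psi_h$ satisfies
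\[
|\psi_h(0)|=|\kappa t^{\alpha_h}|.
\]
These $\ell$ absolute values are distinct, so at most one of them equals $1$. If none did, Lemma~\ref{lem:shape}(1) would require at least $\sum m_h=N$ particles, whereas there are only $N-1$. So there is a unique index $i$ with $|\kappa t^{\alpha_i}|=1$, and at least $m_h$ particles are attached to $\lambda_h$ for each $h\neq i$.

Call the remaining particles \emph{free}. There are at most $m_i-1$ of them. Let $L\subset K$ be the field that they generate over $\C$. Expand the product of their factors at $\lambda_i$, and divide it by its constant term to obtain a series
\[
1+u_1z+u_2z^2+\cdots\in L[[z]].
\]
The factor of every other particle reduces to a unit of $\C[[z]]$ at $\lambda_i$, because that particle reduces to some $\pm\lambda_h$ with $h\neq i$. By \eqref{eq:particles}, the coefficients $u_1,\dots,u_{m_i-1}$ therefore lie in $\O$, and their reductions generate the field $\C(\eta_{i,1},\dots,\eta_{i,m_i-1})$.

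The residue field of $L$ thus has transcendence degree at least $m_i-1$. By Abhyankar's inequality, there are exactly $m_i-1$ free particles, they are algebraically independent, and the valuation is trivial on $L$. Hence the free particles lie in $\O$ and have algebraically independent reductions. It also follows that exactly $m_h$ particles are attached to $\lambda_h$ for each $h\neq i$.

Lemma~\ref{lem:shape}(2) now applies to these clusters. If $W_h$ is the total weight at $\lambda_h$, then $W_h\neq0$, and the attached particles have the form
\begin{equation}
\label{eq:scaling}
z_\pi=t^{\beta_h}\xi_\pi,\qquad\beta_h=\frac{\alpha_h-\alpha_i}{W_h}>0,
\end{equation}
where the $\xi_\pi$ are units with distinct reductions. In particular,
\begin{equation}
\label{eq:signs}
W_h<0\ \text{ for }h<i,\qquad W_h>0\ \text{ for }h>i.
\end{equation}

\medskip
\noindent\emph{Step 2: the number of solutions with a given distribution.}
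Fix the index $i$, a type $(k_h,l_h,j_h)$ of size $m_h$ satisfying \eqref{eq:signs} for each $h\neq i$, and the number $n_0\in\{0,\dots,m_i-1\}$ of free particles that are roots of $a$. Then
\begin{equation}
\label{eq:n}
n=n_0+\sum_{h\neq i}(k_h+j_h).
\end{equation}
Label the particles within each class, and take as unknowns the free particles and the $\xi_\pi$ of \eqref{eq:scaling}. After eliminating $\kappa$, equation \eqref{eq:particles} is equivalent to the following $N-1$ equations:
\begin{enumerate}
\item[(a)] $R/R(\lambda_i)\equiv e/e(\lambda_i)$ modulo $(s-\lambda_i)^{m_i}$;
\item[(b)] $t^{\alpha_i-\alpha_h}R(\lambda_h)/R(\lambda_i)=1$ for each $h\neq i$;
\item[(c)] for each $h\neq i$ and $1\leq q<m_h$, the coefficient of $(s-\lambda_h)^{q-1}$ in $t^{q\beta_h}(R'/R-e'/e)$ vanishes.
\end{enumerate}
These are rational equations over $\O$. Their denominators are units whenever the $\xi_\pi$ are units and the reductions of the free particles avoid all of the points $\pm\lambda_h$.

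Consider their reductions. In (a), the attached particles reduce to constants determined by the types. The reduced equation says that the free particles form a point of the fiber of $\Phi_{n_0,(s-\lambda_i)^{m_i}}$ over the class of
\[
\Big(1+\sum_q\eta_{i,q}(s-\lambda_i)^q\Big)\cdot(\text{a fixed unit with coefficients in }\C).
\]
This is a generic point of the target. So, up to labeling, there are $[x^{n_0}]\,C_{(s-\lambda_i)^{m_i}}$ solutions. Each has algebraically independent coordinates and, since the characteristic is zero, an invertible Jacobian.

Fix one of these solutions, and let $h\neq i$. In (c), the terms coming from $e$ and from the particles not attached to $\lambda_h$ are multiplied by a positive power of $t$, so they disappear in the reduction. In (b), the powers of $t$ cancel by \eqref{eq:scaling}, and the particles not attached to $\lambda_h$ contribute a unit whose reduction is already determined. Thus (b) and (c) reduce to the system \eqref{eq:model} for the cluster at $\lambda_h$, with some $\gamma\in\Bbbk^\times$. Up to labeling, this system has $T(k_h,l_h,j_h)$ solutions with distinct nonzero coordinates.

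The Jacobian of the whole reduced system is block triangular, with invertible diagonal blocks. By Hensel's lemma, each of these reduced solutions lifts to exactly one solution over $\O$. By Step 1, every solution of \eqref{eq:particles} with the given distribution is obtained in this way. Relabeling acts freely on the solutions and on their reductions. Hence the number of solutions with the given distribution is
\[
\Big([x^{n_0}]\,C_{(s-\lambda_i)^{m_i}}\Big)\prod_{h\neq i}T(k_h,l_h,j_h).
\]

Finally, multiply by $x^n$, with $n$ as in \eqref{eq:n}, and sum over all distributions. By \eqref{eq:signs} and Lemma~\ref{lem:count}, each $h<i$ contributes a factor $x^{m_h}$, and each $h>i$ contributes a factor $f_{m_h}(x)$. This proves Theorem~\ref{thm:degeneration}, and with it Theorems~\ref{thm:main} and \ref{thm:1}.
\end{proof}

\end{document}
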